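\documentclass[11pt,leqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Symmetry breaking for biharmonic scalar field equations]{Biharmonic scalar field equations in low dimensions: ground states and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that ground states of the scalar field equation
$$\Delta^2u=g(u)\qquad\text{in }\R^N$$
need not be radial. For $N=1$ and $N=2$ we construct an odd polynomial $g$ of Berestycki--Lions type for which ground states exist, but none of them is radially symmetric about any point. This cannot happen for the Laplacian. We also prove that ground states exist for $N=2,3$, and for $(-\Delta)^m$ whenever $2\le N<2m$, if $g$ is continuous, $sg(s)<0$ for small $s\ne0$, and the primitive of $g$ is positive somewhere. No growth condition is needed, either at zero or at infinity.
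\end{abstract}

\maketitle

\section{Introduction}

The bi-Laplacian governs the bending of thin plates and enters nonlinear optics through higher order dispersion \cite{GGS,FIP}. Its variational theory is much less complete than that of the Laplacian, because the energy $\int|\Delta u|^2$ does not behave well under truncation, reflection or Schwarz symmetrization. One would like to know which classical theorems on scalar field equations survive the loss of these tools and which become false. The main aim of this paper is to show that the radial symmetry of ground states becomes false.

We consider
\begin{equation}\label{eq}
(-\Delta)^mu=g(u)\qquad\text{in }\R^N,
\end{equation}
mainly for $m=2$. Here $g:\R\to\R$ is continuous and $G(s):=\int_0^sg(t)\,dt$. For $m=1$ the theory rests on two results. Ground states exist under almost necessary conditions on $g$, by Berestycki and Lions \cite{BL} for $N\ge3$ and by Berestycki, Gallou\"et and Kavian \cite{BGK} for $N=2$. They are all radial up to a translation, whatever the shape of $g$, by Byeon, Jeanjean and Mari\c{s} \cite{BJM}, who built on \cite{Lopes,Maris}. On the line, the corresponding evenness follows from the ordinary differential equation.

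For $m=2$, Mederski and Siemianowski \cite{MS} proved existence for $N\ge5$. Their approach was extended to $N>2m$ by Cannone, Cingolani and Mederski \cite{CCM}, and the biharmonic problem in $\R^4$ was studied by Arkoudis and Smyrnelis \cite{AS}. Below the critical dimension the minimization over the Poho\v{z}aev manifold used in \cite{MS,CCM} is of no help, since the infimum is zero. In this range, d'Avenia, Pomponio and Schino \cite{dAPS} found multiple solutions for odd $g$ of positive mass, under a stronger assumption when $N=2$.

From now on $N<2m$. We impose the following conditions:
\begin{itemize}
\item[$(g1)$] there is $\delta>0$ such that $sg(s)<0$ for $0<|s|\le\delta$,
\item[$(g2)$] there is $\xi_0\in\R$ such that $G(\xi_0)>0$.
\end{itemize}
Condition $(g1)$ covers positive mass, zero mass such as $g(s)=-s^3+s^5$, and the infinite mass of $G(s)=s^2\log|s|$. Put
$$T(u):=\int_{\R^N}|\nabla^mu|^2\,dx,\qquad J_g(u):=\frac12T(u)-\int_{\R^N}G(u)\,dx.$$
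Let $\cX_g$ consist of the continuous functions $u$ vanishing at infinity with $T(u)<\infty$ and $G(u)\in L^1(\R^N)$. A \emph{solution} is a function in $\cX_g$ satisfying \eqref{eq} in the sense of distributions. We call $g$ \emph{regular} if $g(s)/s$ has a finite negative limit at $0$. In that case $\cX_g=H^m(\R^N)$ and $J_g$ is of class $C^1$. We write
$$c(g):=\inf\{J_g(u):u\neq0\text{ is a solution}\},\qquad c_\rad(g):=\inf\{J_g(u):u\ne0\text{ is a radial solution}\},$$
where radial means even if $N=1$. A \emph{ground state} is a nontrivial solution with $J_g(u)=c(g)$.

Our first result settles existence.

\begin{theorem}\label{th:ex}
Let $2\le N<2m$ and let $g$ be continuous and satisfy $(g1)$ and $(g2)$. Then $c(g)>0$, and \eqref{eq} has a ground state as well as a nontrivial radial solution. If $m=2$, then $(g2)$ is also necessary for the existence of a nontrivial radial solution.
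\end{theorem}

The radial solution need not be a ground state. This is our main result.

\begin{theorem}\label{th:sb}
Let $m=2$ and $N\in\{1,2\}$. There is an odd polynomial $g$, with $g'(0)<0$ and positive leading coefficient, such that $\Delta^2u=g(u)$ has a ground state in $H^2(\R^N)$ and
$$c(g)<c_\rad(g).$$
In particular, no ground state is radially symmetric about any point.

If $N=2$, the existence of a ground state and the strict inequality persist for every continuous nonlinearity that satisfies $(g1)$ with the same $\delta$ and is uniformly close enough to $g$ on a large enough interval.
\end{theorem}

Recall what is known for the power nonlinearity, that is, for $\Delta^2u+2a\Delta u+bu=|u|^{p-2}u$. Ground states are radial if $a<-\sqrt b$, when the operator factorizes and the maximum principle applies \cite{BCDN}. They are also radial if $a\le0$ and $p$ is an even integer, by the Fourier rearrangement of Lenzmann and Sok \cite{LS}. Lenzmann and Weth \cite{LW} discovered symmetry breaking for $a>0$, $N\ge2$ and $p<2(N+1)/(N-1)$, when $b$ is close to $a^2$; see also \cite{KR}. Their mechanism requires a symbol whose minimum lies on a sphere, and they expect no symmetry breaking for $a\le0$. As far as we know, Theorem \ref{th:sb} gives the first nonradial ground states of a scalar equation with the pure bi-Laplacian. It shows that a proof of symmetry in dimensions one and two must use special features of $g$.

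Let us outline the construction. We start from a nonlinearity whose radial solution of least energy $U$ is close to the fundamental solution of $\Delta^2+1$. This solution oscillates, so it has a negative local minimum along a sphere $S$. We modify $g$ near two values only. A modification near $U(0)$ makes the mountain pass almost flat in the unstable direction. A modification near the value of $U$ on $S$ puts a thin barrier in the way of the trough along $S$. A radial function has to cross the barrier along all of $S$ at once, whereas a tilted one crosses it a little at a time and pays less. The first modification makes sure that the barrier creates no cheaper radial solution.

The polynomial in Theorem \ref{th:sb} is obtained by approximation and is not explicit. We do not decide whether symmetry can break for $N=3$, nor what happens for pure powers.

The plan is as follows. Section \ref{sec:Poho} contains two integral identities. Section \ref{sec:comp} gives an a priori bound which replaces the growth conditions, and Theorem \ref{th:ex} is proved in Section \ref{sec:ex}. The solution $U$ is constructed in Section \ref{sec:U} and the two modifications are designed in Section \ref{sec:red}. We prove Theorem \ref{th:sb} in Section \ref{sec:sb}.

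\section{Poho\v{z}aev identity}\label{sec:Poho}

In this section $g$ satisfies $(g1)$. If $u$ is a solution, then $g(u)$ is bounded, so $u\in W^{2m,q}_{\rm loc}(\R^N)$ for every $q<\infty$. The first identity is the classical one, cf.\ \cite{PS,MS}, which we have to justify in $\cX_g$.

\begin{lemma}\label{lem:Poho}
Every solution satisfies $J_g(u)=\frac mNT(u)$. If $u\ne0$, then $\|u\|_\infty>\delta$.
\end{lemma}

\begin{proof}
Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$, $\zeta\ge0$ and $\zeta=1$ on $B_1$. Put $A_R=B_{2R}\setminus B_R$. By interpolation, scaling and $N<2m$,
\begin{equation}\label{eq:ann}
\sum_{j=0}^mR^{2j-2m}\int_{A_R}|\nabla^ju|^2\le C\int_{A_R}|\nabla^mu|^2+CR^{N-2m}\|u\|_\infty^2\to0\quad\text{as }R\to\infty.
\end{equation}
Test \eqref{eq} with $\zeta_R\,x\cdot\nabla u$. The terms containing derivatives of $\zeta_R$ tend to zero by \eqref{eq:ann}, so
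$$\int\zeta_R\Big(m|\nabla^mu|^2+\frac12x\cdot\nabla|\nabla^mu|^2\Big)=\int\zeta_R\,x\cdot\nabla G(u)+o(1).$$
Integrating by parts we get $(m-\frac N2)T(u)=-N\int G(u)$, which is the identity. Testing with $\zeta_Ru$ gives $T(u)=\lim_R\int\zeta_Rg(u)u$. If $\|u\|_\infty\le\delta$, this forces $T(u)=0$, so $u=0$.
\end{proof}

\begin{lemma}\label{lem:nec}
If $m=2$, $N\in\{2,3\}$ and $u\ne0$ is a radial solution, then $G(u(0))>0$.
\end{lemma}

\begin{proof}
Put $p=u'/r$ and $v=\Delta u=rp'+Np$. By interior estimates, $u$ and its derivatives up to order three vanish at infinity. The function $P=u'v'-\frac12v^2-G(u)$ satisfies $P'=-2(N-1)pv'$. Hence
$$-\frac{N^2}2p(0)^2-G(u(0))=P(0)=2(N-1)\int_0^\infty pv'\,dr=-2(N-1)\Big(\frac N2p(0)^2+\int_0^\infty rp'^2\,dr\Big).$$
Thus $G(u(0))=\frac12N(N-2)p(0)^2+2(N-1)\int_0^\infty rp'^2\,dr>0$.
\end{proof}

\section{A priori bounds and compactness}\label{sec:comp}

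The next bound uses the nonlinearity only on $[-\delta,\delta]$.

\begin{lemma}\label{lem:apriori}
Let $2\le N<2m$, let $g$ satisfy $(g1)$, and let $g_n$ be continuous with $g_n\to g$ uniformly on $[-\delta,\delta]$. Suppose that $u_n$ are continuous and vanish at infinity, that $T(u_n)$ is bounded, and that
\begin{equation}\label{eq:res}
(-\Delta)^mu_n-g_n(u_n)\to0\quad\text{in }H^{-m}(\R^N).
\end{equation}
Then there is $M$ such that, for large $n$, $\|u_n\|_\infty\le M$ and the set $\{|u_n|>\delta\}$ is covered by at most $M$ unit cubes. If the $u_n$ are radial, this set lies in a fixed ball.
\end{lemma}

\begin{proof}
Tile $\R^N$ by closed unit cubes $D$, and let $D^*$ be the concentric cube of side $3$. Since $N<2m$, for each $u\in H^m(D^*)$ there is a polynomial $p$ of degree less than $m$ with $\|u-p\|_{L^\infty(D^*)}\le C\|\nabla^mu\|_{L^2(D^*)}$. Consequently
\begin{equation}\label{eq:chain}
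\|u\|_{L^\infty(D^*)}\le C\big(\|u\|_{L^\infty(D)}+\|\nabla^mu\|_{L^2(D^*)}\big).
\end{equation}
We claim that, along any subsequence and for any cubes $D_n$,
\begin{equation}\label{eq:claim}
|u_n|\le\delta\text{ on }D_n\ \text{ and }\ \|\nabla^mu_n\|_{L^2(D_n^*)}\to0\quad\Longrightarrow\quad\|u_n\|_{L^\infty(D_n^*)}\to0.
\end{equation}
Indeed, translate so that $D_n=D$. Along a further subsequence, $u_n$ converges uniformly on $D^*$ to a polynomial $p$ of degree less than $m$. On $D$ we have $|p|\le\delta$ and, by \eqref{eq:res}, $g(p)=0$. So $p=0$ by $(g1)$.

It follows that there is $\eta>0$ with the following property for large $n$: if $|u_n|\le\delta$ on $D$ and $\|\nabla^mu_n\|_{L^2(D^*)}\le\eta$, then $|u_n|\le\delta$ on $D^*$. Call $D$ \emph{bad} if $\|\nabla^mu_n\|_{L^2(D^*)}>\eta$. The number of bad cubes is at most some $n_1$ independent of $n$.

Consider a row of cubes parallel to a coordinate axis and containing no bad cube. On its distant cubes $|u_n|\le\delta$, and this bound propagates along the whole row. So if $|u_n|>\delta$ somewhere in $D$, both the $x_1$-row and the $x_2$-row through $D$ contain a bad cube. These two rows determine $D$. Hence there are at most $n_1^2$ such cubes $D$.

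Every cube is therefore within $n_1^2$ steps of one on which $|u_n|\le\delta$. Iterating \eqref{eq:chain} gives the uniform bound. The last assertion holds because a large sphere cannot be covered by $n_1^2$ unit cubes.
\end{proof}

For Theorem \ref{th:sb} we also need the line, where we use a standard superlinearity condition instead. We call $g$ \emph{admissible} if it is continuous, satisfies $(g1)$ and $(g2)$, and either $2\le N<2m$, or else $N=1$, $m=2$, $g$ is regular and
\begin{itemize}
\item[$(g3)$] $sg(s)-3G(s)\ge s^2/4$ for all $s\in\R$.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $g_n$ and $g$ be admissible with the same $\delta$, and let $g_n\to g$ locally uniformly. Suppose that $u_n\in\cX_{g_n}$ satisfy \eqref{eq:res}, that $T(u_n)$ and $J_{g_n}(u_n)$ are bounded, and that $|u_n(x_n)|>\delta$ for some $x_n\in\R^N$. Then, along a subsequence, $u_n(\cdot+x_n)$ converges locally uniformly to a nontrivial solution $u$ of \eqref{eq}, and
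$$J_g(u)\le\frac mN\liminf_{n\to\infty}T(u_n).$$
If the $u_n$ are radial, then either $(x_n)$ is bounded along this subsequence, so that a translate of $u$ is radial, or $N=1$ and the same inequality holds for $2J_g(u)$.
\end{lemma}

\begin{proof}
If $N=1$, then $(g3)$ gives
\begin{equation}\label{eq:AR}
3J_{g_n}(u_n)-J_{g_n}'(u_n)u_n\ge\frac12T(u_n)+\frac14\|u_n\|_2^2,
\end{equation}
so $(u_n)$ is bounded in $H^2(\R)$. If $N\ge2$, we apply Lemma \ref{lem:apriori}. In both cases $u_n(\cdot+x_n)$ is bounded in $L^\infty$ and in $H^m_{\rm loc}$. A subsequence converges locally uniformly to a distributional solution $u$ with $|u(0)|\ge\delta$ and $T(u)\le\liminf T(u_n)$.

If $N=1$, then $u\in H^2(\R)=\cX_g$. If $N\ge2$, the set $\{|u|>\delta\}$ is covered by finitely many unit cubes. The implication \eqref{eq:claim} did not use decay at infinity, so it applies to the constant sequence $u$ and to cubes tending to infinity. It shows that $u$ vanishes at infinity. Moreover $G_n\le0$ on $[-\delta,\delta]$, and both $\int G_n(u_n)$ and $\int_{\{|u_n|>\delta\}}|G_n(u_n)|$ are bounded. Fatou's lemma gives $G(u)\in L^1$. So $u\in\cX_g$, and Lemma \ref{lem:Poho} gives the energy bound.

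Let the $u_n$ be radial. If $N\ge2$, then $(x_n)$ is bounded by Lemma \ref{lem:apriori}. If $N=1$ and $|x_n|\to\infty$, a reflected copy of $u$ appears near $-x_n$, so $2T(u)\le\liminf T(u_n)$.
\end{proof}

\section{Proof of Theorem \ref{th:ex}}\label{sec:ex}

For admissible $g$ define the mountain pass level
$$b(g):=\inf_\gamma\max_{t\in[0,1]}J_g(\gamma(t)).$$
Here $\gamma$ runs over the continuous paths in $H^m(\R^N)$ that are supported in some ball and satisfy $\gamma(0)=0$ and $J_g(\gamma(1))<0$. Define $b_\rad(g)$ in the same way with radial paths. Both levels are finite. Indeed, let $w$ be a radial function equal to $\xi_0$ on $B_R$ and cut off in a layer of width one. Then $J_g(w)=-G(\xi_0)|B_R|+O(R^{N-1})<0$ for large $R$. If $g$ is regular, a cut-off argument shows that the restriction on the supports does not affect the levels.

The following lemma uses the scaling device of Jeanjean \cite{J}, as in \cite{HIT}.

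\begin{lemma}\label{lem:PS}
Let $g$ be admissible and regular. There are $u_n\in H^m(\R^N)$ with
$$J_g(u_n)\to b(g),\qquad J_g'(u_n)\to0,\qquad\frac mNT(u_n)\to b(g),\qquad\|u_n\|_\infty>\delta.$$
The same holds with radial $u_n$ and the level $b_\rad(g)$.
\end{lemma}

\begin{proof}
We have $sg(s)\le-\mu s^2$ on $[-\delta,\delta]$ for some $\mu>0$. Since $H^m\subset L^\infty$, it follows that $b(g)>0$. On $\R\times H^m(\R^N)$ consider
$$\widetilde J(\theta,v):=J_g\big(v(e^{-\theta}\cdot)\big)=\frac12e^{(N-2m)\theta}T(v)-e^{N\theta}\int G(v),$$
whose mountain pass level is also $b(g)$. By the minimax principle \cite[Theorem 2.8]{W}, there is a Palais--Smale sequence at this level whose distance to a given minimizing sequence of paths tends to zero. Choosing paths with $\theta\equiv0$, we get a Palais--Smale sequence $(\theta_n,v_n)$ with $\theta_n\to0$.

The functions $u_n=v_n(e^{-\theta_n}\cdot)$ have the first three properties, because $N\widetilde J-\partial_\theta\widetilde J=mT(u_n)$ at $(\theta_n,v_n)$. If $\|u_n\|_\infty\le\delta$ along a subsequence, then $T(u_n)+\mu\|u_n\|_2^2\le J_g'(u_n)u_n$ gives $u_n\to0$, contradicting $b(g)>0$. The radial case is identical, since $J_g$ is invariant under $O(N)$.
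\end{proof}

Put $c^\sharp(g):=c_\rad(g)$ if $N\ge2$, and $c^\sharp(g):=\min\{c_\rad(g),2c(g)\}$ if $N=1$.

\begin{proposition}\label{prop:levels}
Let $g$ be admissible.
\begin{itemize}
\item[(a)] $0<c(g)\le b(g)$, and $c(g)$ is attained.
\item[(b)] If $N\ge2$, or if $b_\rad(g)<2c(g)$, there is a nontrivial radial solution with $J_g\le b_\rad(g)$.
\item[(c)] If $g_n$ are admissible with the same $\delta$ and $g_n\to g$ locally uniformly, then
$$\limsup b(g_n)\le b(g),\qquad\liminf c(g_n)\ge c(g),\qquad\liminf c^\sharp(g_n)\ge c^\sharp(g).$$
\end{itemize}
\end{proposition}

\begin{proof}
In (c), $J_{g_n}\to J_g$ uniformly along each fixed path. This gives the first inequality, and also its analogue for $b_\rad$. The other two follow from Lemmas \ref{lem:Poho} and \ref{lem:comp}, applied to almost minimizing solutions for $g_n$.

If $g$ is regular, put $g_n=g$. Otherwise put $g_n(s)=(1-\chi(ns))g(s)-\chi(ns)s$, where $\chi\in C_c(-1,1)$, $0\le\chi\le1$ and $\chi=1$ near $0$. For large $n$ the $g_n$ are regular and admissible with the same $\delta$, and $g_n\to g$ uniformly. For each $n$ choose a sufficiently advanced term of the sequence that Lemma \ref{lem:PS} provides for $g_n$. Lemma \ref{lem:comp} then yields a nontrivial solution with $J_g\le\limsup b(g_n)\le b(g)$. The radial version of this argument gives (b).

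Finally, Lemma \ref{lem:comp} applied to a minimizing sequence of solutions shows that $c(g)$ is attained. It is positive by Lemma \ref{lem:Poho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Combine Proposition \ref{prop:levels}(a),(b) with Lemma \ref{lem:nec}.
\end{proof}

\section{A concentrated radial solution}\label{sec:U}

From now on $m=2$ and $N\in\{1,2\}$. We equip $H:=H^2(\R^N)$ with the scalar product $\langle u,v\rangle=\int(\Delta u\Delta v+uv)$ and the norm $\|\cdot\|$. Let $H_\rad$ be the subspace of radial functions and
$$H_\circ:=\{\psi\in H_\rad:\psi(0)=0\}.$$
For radial $\psi$ we have $r^{N-1}\psi'(r)=\int_0^rs^{N-1}\Delta\psi\,ds$. Hence
\begin{equation}\label{eq:psi}
|\psi(r)|\le Cr^{2-N/2}\|\psi\|\qquad\text{for }\psi\in H_\circ.
\end{equation}

Let $K$ be the fundamental solution of $\Delta^2+1$. It is radial and continuous, and it is smooth and exponentially decaying away from $0$. Since $\widehat K>0$, we have $|K(x)|<K(0)$ for $x\ne0$. Moreover
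$$\langle u,K(\cdot-y)\rangle=u(y),\qquad\|K\|^2=K(0),\qquad\|u\|_\infty^2\le K(0)\|u\|^2.$$
Put
$$K_*:=\frac K{K(0)},\qquad c_*:=\frac12\|K_*\|^2=\frac1{2K(0)},\qquad\kappa(R):=\inf_{0<|x|\le2R}(-\Delta K(x)).$$

\begin{lemma}\label{lem:K}
There is $\rho_0>0$ with $K'(\rho_0)=0$ and $K(\rho_0)<0<K''(\rho_0)$, such that $K'(r)\neq0$ at every other $r>0$ with $|K(r)|=|K(\rho_0)|$. If $N=2$, then $\kappa(R)\to\infty$ as $R\to0$. If $N=1$, then $\kappa(R)\to K(0)$ and $K''(\rho_0)=-K(\rho_0)$.
\end{lemma}

\begin{proof}
Let $E$ be the decaying fundamental solution of $-\Delta-i$. Then $K=\operatorname{Im}E$ and $-\Delta K=\operatorname{Re}E$. Put $B=r^{N-1}E'$, so that $B'=-ir^{N-1}E$ for $r>0$. Integration gives
$$\overline EB=-I_1+iI_0,\qquad I_0(r):=\int_r^\infty|E|^2s^{N-1}ds>0,\qquad I_1(r):=\int_r^\infty|E'|^2s^{N-1}ds>0.$$
It follows that $(|B|^2)'=-2r^{N-1}I_0$ and
$$\Big(\frac{I_0^2}{|B|^2}\Big)'=-\frac{2r^{N-1}I_0I_1^2}{|B|^4}<0.$$
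At a radius $r>0$ with $K'(r)=0$ the number $B$ is real, so $K=-I_0/B$ and $K''=I_1/B$. Thus such critical points are nondegenerate, and $|K|$ takes different values at different ones. Since $\Delta\widehat K(0)=0$, we have $\int|x|^2K=0$, so $K$ takes negative values. We let $\rho_0$ be the radius of its minimum.

If $N=2$, then $\operatorname{Re}E\sim\frac1{2\pi}\log\frac1r$ as $r\to0$. If $N=1$, then $E=e^{-\omega r}/(2\omega)$ with $\omega=e^{-i\pi/4}$. So $\operatorname{Re}E=\operatorname{Im}E$ at $r=0$ and wherever $E'$ is real.
\end{proof}

We use a nonlinearity of the type familiar from the plasma problem \cite{Temam}. For $\Lambda>0$ let $f$ be the odd function with
$$f(s)=\Lambda\big((s-1)_++(s-2)_+^3\big)\qquad\text{for }s\ge0.$$
Let $F(s)=\int_0^sf$, $g_0(s):=-s+f(s)$ and $J_0(u):=J_{g_0}(u)=\frac12\|u\|^2-\int F(u)$. One checks directly that
\begin{equation}\label{eq:f}
sf(s)-2F(s)\ge|f(s)|,\qquad sf(s)\ge3F(s).
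\end{equation}
In particular $sg_0-3G_0\ge s^2/2$, and $g_0$ is admissible.

\begin{proposition}\label{prop:U}
If $\Lambda$ is large, there is a radial solution $U\in C^3(\R^N)$ of $\Delta^2U=g_0(U)$ with the following properties, where $c_0:=J_0(U)$.
\begin{itemize}
\item[(i)] $c_*\le c(g_0)\le c_0<2c_*$, and $\pm U$ are the only nontrivial radial solutions with $J_0\le c_0$. Moreover $J_0(\tau U)<c_0$ for $\tau\in[0,\infty)\setminus\{1\}$, and $J_0(\tau U)\to-\infty$ as $\tau\to\infty$.
\item[(ii)] There is $R>0$ such that $1<U<2$ in $B_R$ and $|U|<1$ outside $\overline{B_R}$. The maximum $a_1:=U(0)$ is attained only at $0$, $U''(0)<0$, and $g_0>0$ on $[a_1,\infty)$.
\item[(iii)] There is $\rho>R$ with $U'(\rho)=0<U''(\rho)$ and $a_2:=-U(\rho)\in(0,1)$, such that $U'\ne0$ at every other radius where $|U|=a_2$.
\item[(iv)] The form $Q(\phi,\psi):=\langle\phi,\psi\rangle-\Lambda\int_{B_R}\phi\psi$, with $Q(\phi):=Q(\phi,\phi)$, satisfies
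$$Q(U)<0,\qquad Q(\psi)\ge\tfrac12\|\psi\|^2\quad\text{for }\psi\in H_\circ.$$
The unique $Z\in H_\rad$ with $Z(0)=1$ that is $Q$-orthogonal to $H_\circ$ satisfies $Q(Z)<0$ and $Z(\rho)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: concentration.} Let $u\neq0$ be any solution for $g_0$. Then $u=K*f(u)$, so $\|u\|_\infty>1$. By \eqref{eq:f}, $\|f(u)\|_1\le2J_0(u)-J_0'(u)u=2J_0(u)$. Since $\|u\|^2=\int f(u)u$, we obtain
\begin{equation}\label{eq:basic}
\|u\|\le2K(0)^{1/2}J_0(u),\qquad1<\|u\|_\infty\le2K(0)J_0(u).
\end{equation}
Thus $c(g_0)\ge c_*$. On the other hand, $\beta_\Lambda:=\max_{t\ge0}J_0(tK_*)\to c_*$ as $\Lambda\to\infty$, because $F$ vanishes on $[-1,1]$ and is proportional to $\Lambda$.

Let $\cS_\Lambda$ be the set of nontrivial radial solutions with $J_0\le\beta_\Lambda$ and $u(0)\ge0$. For large $\Lambda$ it is nonempty by Proposition \ref{prop:levels}(b). In the rest of the proof, limits are taken as $\Lambda\to\infty$ and are uniform in $u\in\cS_\Lambda$.

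Let $x_0$ be a maximum point of $|u|$. With the appropriate sign, \eqref{eq:basic} gives
$$\|u\mp K_*(\cdot-x_0)\|^2=\|u\|^2-\frac{2\|u\|_\infty}{K(0)}+\frac1{K(0)}\le4K(0)\beta_\Lambda^2-\frac1{K(0)}\to0.$$
As $u(-x_0)=u(x_0)$, we get $K_*(2x_0)\to1$, so $x_0\to0$. Hence $u\to K_*$ in $H$ and uniformly.

\emph{Step 2: the core.} Let $R=R(u)$ be the largest radius at which $|u|=1$. Then $R\to0$, and $0<u<2$ in $B_R$. So $f(u)\ge0$ is supported in $\overline{B_R}$. Its integral $\mu$ tends to $1/K(0)$, because $u(0)=\int Kf(u)\to1$.

In $B_R$ we have $-\Delta u=(-\Delta K)*f(u)\ge\kappa(R)\mu$. Therefore $u$ is strictly decreasing on $[0,R]$, $u''(0)<0$, and $u-1\ge\kappa(R)\mu(R^2-r^2)/(2N)$. Inserting this into $\mu=\Lambda\int_{B_R}(u-1)$ gives $\Lambda R^{N+2}\kappa(R)\le C$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:small}
\Lambda R^{N+2}\le C,\qquad\Lambda R^4\to0.
\end{equation}
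Here we have used $N\le2$. From $\mu\le\Lambda|B_R|(u(0)-1)$ we also get
\begin{equation}\label{eq:large}
\Lambda|B_R|\to\infty,\qquad f(u(0))=\Lambda(u(0)-1)\to\infty.
\end{equation}
Since $f(s)/s$ is nondecreasing for $s>0$, every $u\in\cS_\Lambda$ satisfies (ii).

The measure $f(u)\,dx$ concentrates at the origin. So $u=K*f(u)\to K_*$ in $C^2$ on compact subsets of $\R^N\setminus\{0\}$. Lemma \ref{lem:K} now gives (iii), with $\rho\to\rho_0$.

\emph{Step 3: uniqueness.} Let $u_1,u_2\in\cS_\Lambda$ have radii $R_1\le R_2$. Then $f(u_1)-f(u_2)=V(u_1-u_2)$ with $\Lambda\chi_{B_{R_1}}\le V\le\Lambda\chi_{B_{R_2}}$. Consider $Q_V(\phi)=\|\phi\|^2-\int V\phi^2$. By \eqref{eq:psi} and \eqref{eq:small}, $Q_V(\psi)\ge\frac12\|\psi\|^2$ on $H_\circ$. By \eqref{eq:large}, $Q_V(K_*)<0$.

Such a form has trivial kernel in $H_\rad$. Indeed, a nonzero element $\phi$ of the kernel would have $\phi(0)\neq0$, and then $Q_V(K_*)=Q_V(K_*-\phi/\phi(0))\ge0$. But $u_1-u_2$ lies in the kernel. Hence $\cS_\Lambda$ consists of a single function $U$. The last assertions of (i) hold because $f(s)/s$ is nondecreasing for $s>0$, and strictly increasing and unbounded for $s\ge1$.

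\emph{Step 4: the function $Z$.} Step 3 gives the coercivity of $Q$ on $H_\circ$ and $Q(Z)\le Q(K_*)<0$. The equation gives $Q(U)=-\Lambda\int_{B_R}U<0$. It remains to prove that $Z(\rho)<0$.

Write $Z=K_*+\psi$ with $\psi\in H_\circ$. Since $\langle K_*,\psi\rangle=0$, we have
$$\tfrac12\|\psi\|^2\le Q(\psi)=-Q(K_*,\psi)=\Lambda\int_{B_R}K_*\psi\le C\Lambda R^{2+N/2}\|\psi\|.$$
So $|\psi|\le C\Lambda R^4$ on $B_R$ by \eqref{eq:psi}. Thus $Z\to1$ uniformly on $B_R$.

Let $K_\rho$ be the mean of $K(\cdot-y)$ over $|y|=\rho$, and put $\varphi:=K_\rho-K(\rho)K_*\in H_\circ$. The identity $Q(Z,\varphi)=0$ reads
\begin{equation}\label{eq:Zrho}
Z(\rho)=K_*(\rho)+\Lambda\int_{B_R}Z\varphi.
\end{equation}
For $|x|\le R$ we have
$$K_\rho(x)=K(\rho)+\frac{|x|^2}{2N}\Delta K(\rho)+O(|x|^4),\qquad K(0)-K(x)\ge\kappa(R)\frac{|x|^2}{2N}.$$
As $K_*(\rho)<0$, it follows that
$$\varphi(x)=K_\rho(x)-K(\rho)+K_*(\rho)\big(K(0)-K(x)\big)\le\frac{|x|^2}{2N}\big(\Delta K(\rho)+\kappa(R)K_*(\rho)+o(1)\big).$$
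By Lemma \ref{lem:K}, the last bracket tends to $-\infty$ if $N=2$ and to $0$ if $N=1$. Now \eqref{eq:small} and \eqref{eq:Zrho} give $\limsup Z(\rho)\le K_*(\rho_0)<0$.
\end{proof}

We fix such a $\Lambda$ for the rest of the paper and put
$$\sigma:=-Q(Z)>0,\qquad z:=-Z(\rho)>0,\qquad S:=\{|x|=\rho\}.$$
The set $S$ carries arclength if $N=2$ and counting measure if $N=1$. By (iv),
\begin{equation}\label{eq:split}
Q(tZ+\psi)=-\sigma t^2+Q(\psi)\qquad\text{for }\psi\in H_\circ,
\end{equation}
so $Q$ defines an isomorphism of $H_\rad$ onto its dual. The set $\{|U|=1\}$, where $f$ is not differentiable, has measure zero. Therefore
\begin{equation}\label{eq:Taylor}
J_0'(U+\phi)=Q(\phi,\cdot)+o(\|\phi\|),\qquad J_0(U+\phi)=c_0+\tfrac12Q(\phi)+o(\|\phi\|^2)\qquad\text{as }\phi\to0\text{ in }H.
\end{equation}

\section{The reduced functional}\label{sec:red}

Let $b_1=-U''(0)/2$ and $b_2=U''(\rho)/2$, which are positive. For $h_1,h_2\in C_c^\infty(\R)$ put
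\begin{equation}\label{eq:kw}
k(t):=\int_{\R^N}h_1(t-b_1|x|^2)\,dx,\qquad w(y):=\int_\R h_2(y-b_2x^2)\,dx.
\end{equation}
These functions are bounded, together with their derivatives. The perturbed energy near $U$ will be described by
$$\cE(\phi):=\frac12Q(\phi)+k(\phi(0))+\int_Sw(-\phi),\qquad\phi\in H.$$
Abel inversion shows that $k$ and $w$ are essentially arbitrary.

\begin{lemma}\label{lem:Abel}
Any pair of functions in $C_c^\infty(\R)$ is a limit of pairs $(k,w)$ of the form \eqref{eq:kw}, uniformly on $\R$ together with the first derivatives.
\end{lemma}

\begin{proof}
For $b>0$ let $\cT h(y)=\int_\R h(y-bx^2)\,dx$. Then
$$\cT^2h(y)=\int_{\R^2}h(y-b|x|^2)\,dx=\frac\pi b\int_{-\infty}^yh.$$
So for $v\in C_c^\infty(\R)$ the equation $\cT^2h=v$ is solved by $h=\frac b\pi v'\in C_c^\infty(\R)$. This covers $k$ when $N=2$.

The equation $\cT h=v$ is solved by $h=\frac b\pi\cT v'$. This $h$ is smooth, vanishes near $-\infty$, and satisfies $|h|+|h'|=O(y^{-3/2})$ at $+\infty$. Cut it off far to the right. The error $e$ and its derivative are small in $L^1\cap L^\infty$, and $\|\cT e\|_\infty\le C(\|e\|_1+\|e\|_\infty)$.
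\end{proof}

Symmetry is broken in the next lemma.

\begin{lemma}\label{lem:design}
There are $h_1,h_2\in C_c^\infty(\R)$ and $\ell\in\R$ such that
\begin{itemize}
\item[(a)] $\cE(\phi)\ge\ell+1$ at every critical point $\phi$ of $\cE|_{H_\rad}$;
\item[(b)] for every large $L$ there is a path in $H$ from $-LU$ to $LU$ on which $\cE\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We first work with functions $k,w\in C_c^\infty(\R)$ of our choice, and return to \eqref{eq:kw} at the end.

\emph{Choice of $w$.} Fix $\alpha$ so large that, for every $y\in\R$, the inequality $|y-\alpha x_1|<1$ holds on at most half of $S$. Take $\eta\in C_c^\infty(\R^N\setminus\overline{B_R})$ that is odd in $x_1$ and equals $\alpha x_1$ on $S$. Then $\eta$ is $Q$-orthogonal to $H_\rad$, and $Q(\eta)=\|\eta\|^2$. Choose $w\in C_c^\infty(-1,1)$ with $w\ge0$, $yw'(y)\le0$ and
\begin{equation}\label{eq:w0}
|S|\,w(0)\ge\|\eta\|^2+6.
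\end{equation}

\emph{Choice of $k$.} Let $\Psi\in H_\circ$ be defined by $Q(\Psi,\psi)=\psi(\rho)$ for all $\psi\in H_\circ$. Put $\gamma:=\Psi(\rho)=Q(\Psi)>0$ and $t_0:=\gamma|S|\,\|w'\|_\infty/z$. Take a smooth even $\theta:\R\to(0,1]$ with $\theta=1$ near infinity and
\begin{equation}\label{eq:theta}
\gamma\sigma\theta<z^2\quad\text{on }[-t_0,t_0].
\end{equation}
Define $k(t)=\sigma\int_{-\infty}^ts(1-\theta(s))\,ds$. Then $k\in C_c^\infty(\R)$. The function $j(t):=k(t)-\frac\sigma2t^2$ satisfies $j'(t)=-\sigma t\theta(t)$, so $j\le k(0)$.

\emph{The only radial critical point is $0$.} Let $\phi=tZ+\psi$, with $\psi\in H_\circ$, be a critical point of $\cE|_{H_\rad}$. Put $y=-\phi(\rho)$ and $q=|S|w'(y)$. Variations in $H_\circ$ give $\psi=q\Psi$. Together with the variation along $Z$, this yields
$$y=zt-\gamma q,\qquad\sigma t\theta(t)=zq.$$
Suppose that $t\ne0$. Then $qt>0$. As $yq\le0$, we get $yt\le0$, and hence $z|t|\le\gamma|q|$. This implies both $|t|\le t_0$ and $z^2|t|\le\gamma\sigma\theta(t)|t|$, which contradicts \eqref{eq:theta}. So $t=q=0$ and $\phi=0$. The critical value is $\cE(0)=k(0)+|S|w(0)$.

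\emph{A lower nonradial line.} For every $t\in\R$, \eqref{eq:split} and \eqref{eq:w0} give
\begin{equation}\label{eq:line}
\cE(tZ+\eta)=j(t)+\frac12\|\eta\|^2+\int_Sw(zt-\alpha x_1)\le k(0)+\frac12\|\eta\|^2+\frac12|S|w(0)\le\cE(0)-3.
\end{equation}

\emph{Conclusion.} Put $\ell:=\cE(0)-2$. Approximate $(k,w)$ by pairs $(k_n,w_n)$ as in Lemma \ref{lem:Abel}, and let $\cE_n$ be the corresponding functionals. For large $n$, \eqref{eq:line} gives $\cE_n\le\ell$ on the line $\R Z+\eta$.

Let $\phi_n$ be a critical point of $\cE_n|_{H_\rad}$. Then $Q(\phi_n,\cdot)$ is a combination, with bounded coefficients, of the evaluations at $0$ and at $\rho$. So a subsequence of $(\phi_n)$ converges to a critical point of $\cE|_{H_\rad}$, which must be $0$. Hence $\cE_n(\phi_n)\to\ell+2$, and (a) holds for large $n$. Fix such an $n$.

Write $U=a_1Z+\psi_U$ with $\psi_U\in H_\circ$. Join the point $\pm La_1Z+\eta$ of the line to $\pm LU$ by the segment
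$$\pm L(a_1Z+\lambda\psi_U)+(1-\lambda)\eta,\qquad0\le\lambda\le1.$$
By \eqref{eq:split}, $Q\le L^2Q(U)+\|\eta\|^2$ on this segment. Since $Q(U)<0$ and $k_n,w_n$ are bounded, (b) follows.
\end{proof}

\section{Proof of Theorem \ref{th:sb}}\label{sec:sb}

Fix $h_1,h_2,\ell$ as in Lemma \ref{lem:design}, and let $k,w$ be given by \eqref{eq:kw}. For small $\e>0$ put
$$W_\e(s):=\e^{2-N/2}h_1\Big(\frac{|s|-a_1}\e\Big)+\e^{3/2}h_2\Big(\frac{|s|-a_2}\e\Big),\qquad g_\e:=g_0-W_\e',$$
and
$$J_\e(u):=J_{g_\e}(u)=J_0(u)+\int W_\e(u).$$
The function $g_\e$ is odd, and $g_\e(s)=-s$ for $|s|\le\delta:=a_2/2$. We have $W_\e\to0$ uniformly. The derivatives $W_\e'$ are uniformly bounded, and they tend to zero uniformly outside any neighbourhood of $\{\pm a_1\}$. If $N=1$, they tend to zero uniformly on $\R$, and so $sg_\e-3G_\e\ge s^2/3$ for small $\e$. In both dimensions $g_\e$ is admissible.

\begin{lemma}\label{lem:lim}
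\begin{itemize}
\item[(a)] If $u$ is radial and close enough to $U$ in $C^2_b(\R^N)$, then
$$\|W_\e(u)\|_1\le C\e^2,\qquad\|W_\e'(u)\|_1\le C\e$$
for all small $\e$, with $C$ independent of $u$ and $\e$.
\item[(b)] If $\phi_\e\to\phi$ in $H$, then for every $\psi\in H$
$$\e^{-2}\big(J_\e(U+\e\phi_\e)-c_0\big)\to\cE(\phi),\qquad\e^{-1}J_\e'(U+\e\phi_\e)\psi\to\cE'(\phi)\psi.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:U}, the set $\{||u|-a_1|\le C\e\}$ lies in a small ball in which $u''\le-c<0$. So its measure is $O(\e^{N/2})$. The set $\{||u|-a_2|\le C\e\}$ has two parts. One lies near $S$, where $u''\ge c$, and has measure $O(\e^{1/2})$. On the other $|u'|\ge c$, and its measure is $O(\e)$. Both bounds follow.

(b) Let $u_\e=U+\e\phi_\e$ and recall that $\phi_\e\to\phi$ uniformly. The term with $h_1$ is supported in $|x|\le C\sqrt\e$. For bounded $\xi\in\R^N$,
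$$\e^{-1}\big(|u_\e(\sqrt\e\,\xi)|-a_1\big)\to\phi(0)-b_1|\xi|^2.$$
The term with $h_2$ is supported in $||x|-\rho|\le C\sqrt\e$, apart from a set of measure $O(\e)$ whose contribution is negligible. Near $S$ we have $u_\e<0$. For $x\in S$ and bounded $\xi\in\R$,
$$\e^{-1}\big(|u_\e(x+\sqrt\e\,\xi x/\rho)|-a_2\big)\to-\phi(x)-b_2\xi^2.$$
Changing variables and using dominated convergence, we obtain
\begin{align*}
\e^{-2}\int W_\e(u_\e)&\to k(\phi(0))+\int_Sw(-\phi),\\
\e^{-1}\int W_\e'(u_\e)\psi&\to k'(\phi(0))\psi(0)-\int_Sw'(-\phi)\psi.
\end{align*}
Together with \eqref{eq:Taylor}, this proves (b).
\end{proof}

\begin{lemma}\label{lem:upper}
$b(g_\e)\le c_0+(\ell+o(1))\e^2$ as $\e\to0$.
\end{lemma}

\begin{proof}
Fix $\tau_1>1$ with $J_0(\tau_1U)<0$. By \eqref{eq:Taylor} and Lemma \ref{lem:lim}(a), there are $\tau_0,c_1,C_1>0$ such that
$$J_\e(\tau U)\le c_0-c_1(\tau-1)^2+C_1\e^2\qquad\text{for }|\tau-1|\le\tau_0.$$
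For the remaining $\tau\in[0,\tau_1]$, $J_0(\tau U)$ stays below $c_0$ by a fixed amount, and $\int|W_\e(\tau U)|\to0$ uniformly.

Choose $L$ so large that Lemma \ref{lem:design}(b) applies and $C_1-c_1L^2\le\ell$. Follow the ray $\tau U$ from $\tau=0$ to $\tau=1-L\e$. Then follow $U+\e\phi$, where $\phi$ runs over the path of Lemma \ref{lem:design}(b). Finally follow the ray from $\tau=1+L\e$ to $\tau=\tau_1$. On the two pieces of the ray, $J_\e\le c_0+\ell\e^2$ for small $\e$. On the middle piece, $J_\e\le c_0+(\ell+o(1))\e^2$ by Lemma \ref{lem:lim}(b) and the compactness of the path.
\end{proof}

\begin{lemma}\label{lem:lower}
$c_\rad(g_\e)\ge c_0+(\ell+\frac12)\e^2$ for all small $\e$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\e\to0$, there are nontrivial radial solutions $u_\e$ for $g_\e$ with
\begin{equation}\label{eq:contra}
J_\e(u_\e)\le c_0+(\ell+\tfrac12)\e^2.
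\end{equation}
We pass to subsequences without further mention.

\emph{Step 1: compactness.} We claim that $(u_\e)$ is bounded in $L^\infty$ and that $|u_\e|\le\delta$ outside a fixed ball. For $N=2$ this follows from Lemmas \ref{lem:Poho} and \ref{lem:apriori}. For $N=1$ the first bound follows from \eqref{eq:AR}. If the second failed, Lemma \ref{lem:comp} would give $2c(g_0)\le c_0$, contrary to Proposition \ref{prop:U}(i).

Thus $\Delta^2u_\e+u_\e=f(u_\e)-W_\e'(u_\e)$ is bounded in $L^\infty$ and supported in a fixed ball. By elliptic regularity and the decay of $K$, $u_\e\to u$ in $H$ and in $C^3_b(\R^N)$. The limit is radial and belongs to $W^{4,q}_{\rm loc}$ for all $q<\infty$. It is nonzero by Lemma \ref{lem:Poho}. It satisfies $\Delta^2u=g_0(u)$ almost everywhere outside the set $\{|u|=a_1\}$.

\emph{Step 2: this set has measure zero.} At almost every radius where $|u|=a_1$ we have $u'=u''=u'''=0$. So if the set had positive measure, there would be a largest radius $r_0>0$ with
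$$|u(r_0)|=a_1,\qquad u'(r_0)=u''(r_0)=u'''(r_0)=0.$$
The equation $\Delta^2u=g_0(u)$ would then hold for $r>r_0$. Since $g_0$ is odd, we may assume that $u(r_0)=a_1$. As $g_0>0$ on $[a_1,\infty)$, successive integration from $r_0$ shows that $\Delta u$ and $u$ increase on $(r_0,\infty)$. This is impossible.

Hence $u$ is a nontrivial radial solution for $g_0$, and $J_0(u)=\lim J_\e(u_\e)\le c_0$. By Proposition \ref{prop:U}(i) we may assume that $u=U$.

\emph{Step 3: blow-up.} By Lemma \ref{lem:lim}(a) and the embedding $H\subset L^\infty$, the functional $J_0'(u_\e)=-W_\e'(u_\e)$ has norm $O(\e)$ in the dual of $H$. By \eqref{eq:Taylor} and the invertibility of $Q$ on $H_\rad$, the functions $\phi_\e:=(u_\e-U)/\e$ are bounded in $H$. Moreover
$$\Delta^2\phi_\e+\phi_\e=\e^{-1}\big(f(u_\e)-f(U)-W_\e'(u_\e)\big)$$
is bounded in $L^1$ and supported in a fixed ball $B$. The restriction map $H\to C(\overline B)$ is compact, so $\phi_\e\to\phi$ strongly in $H$.

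By Lemma \ref{lem:lim}(b), $\phi$ is a radial critical point of $\cE$. By the same lemma and \eqref{eq:contra}, $\cE(\phi)\le\ell+\frac12$. This contradicts Lemma \ref{lem:design}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sb}]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $b(g_\e)<c_\rad(g_\e)$ for small $\e$. If $N=1$, Propositions \ref{prop:levels}(c) and \ref{prop:U}(i) also give
$$\liminf_{\e\to0}2c(g_\e)\ge2c_*>c_0\ge\limsup_{\e\to0}b(g_\e).$$
So in both dimensions we can fix $\e$ such that
\begin{equation}\label{eq:gap}
b(g_\e)<c^\sharp(g_\e).
\end{equation}

It remains to replace $g_\e$ by a polynomial. The function $g_\e(s)/s$ is even and continuous. Hence for each $n$ there is an odd polynomial $p_n$ with $|p_n(s)-g_\e(s)|\le|s|/n$ on $[-2n,2n]$. Put
$$\widetilde g_n(s):=p_n(s)+(s/n)^{2j+1},$$
where $j=j(n)\ge1$ is so large that the last term is the leading one and $(g3)$ holds for $|s|\ge2n$. Then $|\widetilde g_n(s)-g_\e(s)|\le2|s|/n$ on $[-n,n]$. So for large $n$, $\widetilde g_n'(0)<0$, and $\widetilde g_n$ satisfies $(g2)$ and $(g1)$ with the same $\delta$.

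If $N=1$, then $(g3)$ also holds on $[-2n,2n]$ for large $n$. Indeed, $sg_\e-3G_\e\ge s^2/3$, and the added power contributes a nonnegative term. Thus $\widetilde g_n$ is admissible, and $\widetilde g_n\to g_\e$ locally uniformly.

By Proposition \ref{prop:levels}(c), the inequality \eqref{eq:gap} holds for $g:=\widetilde g_n$ when $n$ is large. By Proposition \ref{prop:levels}(a), this $g$ has a ground state in $\cX_g=H^2(\R^N)$, and
$$c(g)\le b(g)<c^\sharp(g)\le c_\rad(g).$$
The equation is translation invariant, so no ground state is radial about any point.

Finally, let $N=2$. Admissibility then requires only continuity, $(g1)$ and $(g2)$. By Proposition \ref{prop:levels}(c), the inequality $b<c_\rad$ is stable under locally uniform perturbations of $g$ that preserve $(g1)$. This is the last assertion of the theorem.
\end{proof}

\end{document}
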